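\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm U}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ot}{\otimes}
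\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\emax}[1]{e_{#1}^{\max}}
\newcommand{\fmax}[1]{f_{#1}^{\max}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\begin{document}

\title[Schur-Weyl duality and Kostant's problem]{Schur-Weyl duality for simple highest weight $\gl_N$-modules and Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B35 (primary) 20C08 (secondary)}
\keywords{Kostant's problem, quiver Hecke algebra, crystal, primitive ideal.}

\begin{abstract}
Let $V$ be the natural module and $L$ a simple integral highest weight module for $\gl_N$. We identify the endomorphism algebra of $L\ot V^{\ot r}$ with a centraliser algebra attached to a simple module of a quiver Hecke algebra. The degenerate affine Hecke algebra supplies all the endomorphisms, for all $r$, exactly when Kostant's problem has a positive answer for $L$. We deduce that the answer depends only on an element of the crystal $B(\infty)$, that a positive answer passes to both ends of every crystal string, and that the answer is unchanged by complementation of tableaux. With these tools we solve Kostant's problem for all $L$ whose Robinson-Schensted tableau is rectangular or has at most two rows, in every rank and for regular and singular weights alike.
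\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be the natural module for $\fg=\gl_N(\C)$, and let $L$ be a simple highest weight module with integral highest weight. The degenerate affine Hecke algebra $H_r$ acts on $L\ot V^{\ot r}$. We say that \emph{Schur-Weyl duality holds for $L$} if $H_r$ maps onto $\End_\fg(L\ot V^{\ot r})$ for every $r$. We determine all such $L$ whose Robinson-Schensted tableau is a rectangle or has at most two rows (Theorem \ref{thm:main}). The classification rests on a result valid for every $L$ (Theorem \ref{thm:central}), which turns the question into a double centraliser property of one finite dimensional module.

For $\U_q(\fsl_2)$ and a projective Verma module, Iohara, Lehrer and Zhang \cite{ILZ} proved the corresponding duality, and identified the endomorphism algebra with a Temperley-Lieb algebra of type $B$. In higher rank the action of $H_r$ goes back to \cite{AS}, and dualities for certain parabolic Verma modules are proved in \cite{BK1,LaV}. For a general simple module duality can fail. It is equivalent to a positive answer to \emph{Kostant's problem} \cite{J}, which asks whether each adjointly finite linear endomorphism of $L$ is given by an element of $\U(\fg)$.

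Kostant's problem is open in type $A$; see \cite{M} for a survey. In the principal block the answer is constant on left cells, and is negative for the $\fsl_4$-module $L(s_1s_3)$ \cite{MS}. It is known for $N\le7$ \cite{KMM,CM1} and for fully commutative permutations \cite{MMM}, which correspond to tableaux with at most two columns in our convention. Two further families of shapes are treated in \cite{CM3}. Positive answers for induced modules are given in \cite{GJ,K}, and negative answers propagate along consecutive patterns \cite{CM1,CM2}. Our tableaux may have any number of columns and any content. For them we show that the only positive cases are the induced ones of the kind found in \cite{GJ}. Thus in the principal block exactly one primitive ideal of each rectangular shape is positive.

The main idea is to let $N$ vary. Translation functors give an action of a Kac-Moody $2$-category on category $\CO$ \cite{CR,R}, and this attaches to $L$ a simple module $Z$ of a quiver Hecke algebra. In Section \ref{sect:cat} we show that duality holds for $L$ if and only if, in each restriction of $Z$ to a product of two smaller quiver Hecke algebras, the second factor generates the centraliser of the first. The same $Z$ occurs for infinitely many $N$, so that Kostant's problem acquires symmetries which are invisible in a fixed rank. These are derived in Section \ref{sect:ops}, together with a basic obstruction. In Section \ref{sect:main} we use them to reduce a minimal counterexample to our classification to type $A_3$.

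We do not solve Kostant's problem for all shapes. For general shapes there are positive cases which are not of the induced kind (Remark \ref{rem:limits}).

All algebras and categories are over $\C$, and $[a,b]$ denotes an interval of integers.

\section{Tableaux and Hecke algebras}\label{sect:prelim}

\subsection{Highest weight modules and tableaux}

For $\ba\in\Z^N$, let $L(\ba)$ be the simple module with highest weight $(a_1,a_2+1,\dots,a_N+N-1)$. After twisting by a character, we may suppose that $\ba$ is a word in the alphabet $[1,m]$. Let $T(\ba)$ be its Schensted insertion tableau. By a theorem of Joseph, two such modules have the same annihilator exactly when they have the same tableau (see \cite{B1}). Finite dimensional modules have a single column.

Words form an $\fsl_m$-crystal. Fix $i\in[1,m-1]$, and match letters $i+1$ with later letters $i$ in the manner of brackets. There remain $\varphi_i$ letters $i$, followed by $\ve_i$ letters $i+1$. The operator $\emax i$ changes all of these unmatched letters to $i$, and $\fmax i$ changes them all to $i+1$. The map $\ba\mapsto T(\ba)$ identifies each component of this crystal with the crystal $B(\Lambda)$ of semistandard tableaux of some shape.

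A \emph{column} is a subset $C\subseteq[1,m]$, read as a decreasing word. A tableau is read as the product of its columns from left to right. The \emph{type} of $C$ at $i$ is $+$ if $C\cap\{i,i+1\}=\{i\}$, and is $-$ if this intersection is $\{i+1\}$. Otherwise $C$ is neutral at $i$. In a product of columns, the rule above matches columns of type $-$ with later columns of type $+$. We write $\sigma_iC=\emax iC$; thus $\sigma_i$ changes type $-$ to type $+$ and fixes the other columns.

The \emph{complement} $T^c$ of a tableau $T$ is obtained by replacing each column by its complement in $[1,m]$ and reversing the order of the columns. Complementation exchanges the raising and lowering operators of the crystal.

\subsection{Kostant's problem}

Number the factors of $L\ot V^{\ot r}$ from $0$ to $r$, and put $\Omega=\sum e_{ab}\ot e_{ba}$. Then $H_r$ acts through the permutations of the last $r$ factors and the operators $x_k=\sum_{j<k}\Omega_{jk}$. Let $\CL(L)\subseteq\End_\C(L)$ be the part on which the adjoint action of $\fg$ is locally finite. One calls $L$ \emph{Kostant positive} if $\U(\fg)\to\CL(L)$ is surjective. The following fact is standard.

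\begin{lemma}\label{lem:kostant}
Schur-Weyl duality holds for $L$ if and only if $L$ is Kostant positive.
\end{lemma}

\begin{proof}
Put $W_r=\End_\C(V^{\ot r})$, so that $\End_\fg(L\ot V^{\ot r})=(\CL(L)\ot W_r)^\fg$. Every irreducible $\mathrm{PGL}_N$-module occurs in some $W_r$. Hence $L$ is Kostant positive if and only if $(\U(\fg)\ot W_r)^\fg$ maps onto $\End_\fg(L\ot V^{\ot r})$ for all $r$.

By the first fundamental theorem of invariant theory, the associated graded algebra $(S(\fg)\ot W_r)^\fg$ is generated by $S(\fg)^\fg$, the permutations, and the generic matrix acting in the individual factors. These last elements are the symbols of the $x_k$. So $(\U(\fg)\ot W_r)^\fg$ is generated by the image of $H_r$ and the centre of $\U(\fg)$. The centre acts on $L$ by scalars.
\end{proof}

\subsection{Quiver Hecke algebras}

Let $R(\alpha)$ be the quiver Hecke algebra of type $A_{m-1}$ and weight $\alpha$ \cite{KL1,R}. Put $R_r=\bigoplus_{|\alpha|=r}R(\alpha)$, where $|\alpha|$ is the height, and let $R^\Lambda$ denote the cyclotomic quotient of $\bigoplus_rR_r$. We consider finite dimensional modules on which the dots act nilpotently. We write $\circ$ for the induction product, and $\Res_{\gamma,\beta}$ for restriction to $R(\gamma)\ot R(\beta)$.

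For a module $Z\ne0$, let $\ve_i(Z)$ (resp.\ $\ve_i^*(Z)$) be the largest $r$ such that a word in the character of $Z$ ends (resp.\ begins) with $i^r$. The character of an induction product is the shuffle product of the characters, so both functions are additive on products. We shall use the following known facts.

\smallskip\noindent(Q1) \cite{KL1,LV} The simple modules are indexed by $B(\infty)$. Those which factor through $R^\Lambda$ are the ones with $\ve_i^*\le\langle\Lambda,\alpha_i^\vee\rangle$ for all $i$, and they form the crystal $B(\Lambda)$. Write $Z_T$ for the simple module attached to a tableau $T$, and put $Z_\ba=Z_{T(\ba)}$. The embedding of $B(\Lambda)$ in $B(\infty)$ records, for each $i<j$, the number $t_{ij}$ of letters $j$ in row $i$. So $Z_T$ depends only on these numbers.

\smallskip\noindent(Q2) \cite{KL1} If $Z$ is a simple $R(\alpha)$-module and $r=\ve_i(Z)$, then
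\[
\Res_{\alpha-r\alpha_i,\,r\alpha_i}Z\cong(\emax iZ)\boxtimes Z(i^r),
\]
where $Z(i^r)$ is the simple $R(r\alpha_i)$-module. Moreover $Z$ is determined by $r$ and $\emax iZ$. By comparing characters one sees that if a product $Z_1\circ\dots\circ Z_\ell$ is simple, then its factors may be permuted, and $\emax i$ acts on it factor by factor.

\smallskip\noindent(Q3) \cite{LNT} Columns $C,C'$ with $|C|<|C'|$ are \emph{weakly separated} if no element of $C\setminus C'$ lies between two elements of $C'\setminus C$. If $|C|=|C'|$, this condition is required in at least one of the two orders. A product $Z_{C_1}\circ\dots\circ Z_{C_\ell}$ is simple if and only if the columns are pairwise weakly separated.

\smallskip\noindent(Q4) \cite{BZ,VV} The Grothendieck ring is the coordinate ring of the unitriangular group, and the class of $Z_C$ is the flag minor with index set $C$. In type $A_3$, every simple module is a product of modules from the following list, where a module is denoted by its words:
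\begin{gather*}
1,\quad 2,\quad 3,\quad 12,\quad 21,\quad 23,\quad 32,\quad 123,\quad 321,\\
\{132,312\},\quad\{213,231\},\quad\{2132,2312\}.
\end{gather*}
The classes of these twelve modules are distinct irreducible polynomials, so the factorisation is unique up to order.

\smallskip
We write $Z(i,j)$ for the one dimensional module with word $ij$, where $|i-j|=1$.

\begin{definition}
A simple $R(\alpha)$-module $Z$ is \emph{positive} if the natural map
\[
R(\beta)\longrightarrow\End_{R(\gamma)}(\Res_{\gamma,\beta}Z)
\]
is surjective whenever $\alpha=\gamma+\beta$. A tableau $T$, or a word $\ba$, is positive if the corresponding simple module is positive.
\end{definition}

\section{A categorical approach to Schur-Weyl duality}\label{sect:cat}

\subsection{Full objects}

Let $\CU$ be the Kac-Moody $2$-category of $\fsl_m$ \cite{KL2,R,B2}. Let $\CC$ be an abelian category whose objects have finite length and whose morphism spaces are finite dimensional. Suppose that $\CC$ carries an integrable action of $\CU$, by exact functors $E_i,F_i$, with nilpotent dots. The simple objects form a crystal, whose operators take the socles of $E_iL$ and $F_iL$ \cite{CR}. Put $E=\bigoplus E_i$ and $F=\bigoplus F_i$. The algebra $R_r$ acts on both $E^r$ and $F^r$.

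By a \emph{monomial} we mean a product of functors $E_i$ and $F_i$ with a fixed source weight. Each monomial $u$ has a biadjoint monomial $u^*$. We need two properties of $\CU$.

\smallskip\noindent(U1) Every monomial is a direct summand of a sum of monomials $F_\bi E_\bj$, and also of a sum of monomials $E_\bi F_\bj$. This follows from the commutation isomorphisms, by induction on the length and the number of inversions.

\smallskip\noindent(U2) The space $\Hom_\CU(E_\bi,E_\bj)$ is spanned by products of elements of $R_r$ with bubbles placed in the source region \cite{KL2}. The same holds with $F$ in place of $E$.

\begin{definition}
A simple object $L$ of $\CC$ is \emph{full} if
\begin{equation}\label{eq:full}
\Hom_\CU(u,u')\longrightarrow\Hom_\CC(uL,u'L)
\end{equation}
is surjective for all monomials $u,u'$.
\end{definition}

\begin{lemma}\label{lem:EF}
The following conditions on a simple object $L$ are equivalent.
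\begin{enumerate}
\item $L$ is full.
\item $R_r$ maps onto $\End_\CC(E^rL)$ for all $r\ge0$.
\item $R_r$ maps onto $\End_\CC(F^rL)$ for all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bubbles act on $L$ by scalars, so (1) implies (2) and (3) by (U2). Assume (2). Adjunction identifies the map \eqref{eq:full} for $(u,u')$ with the map for $(u'^*u,1)$. By (U1), it is therefore enough to consider the pairs $(F_\bi E_\bj,1)$. A second adjunction turns such a pair into $(E_\bj,F_\bi^*)$. Both members are now products of functors $E_i$, and surjectivity follows from (2). The same argument shows that (3) implies (1).
\end{proof}

\subsection{Reduction to quiver Hecke algebras}

The next proposition is a form of Rouquier's analysis of isotypic subquotients \cite[\S5]{R}; see also \cite{LW}. We give a proof because we need it for morphisms in $\CC$ itself.

\begin{proposition}\label{prop:transfer}
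Let $L$ be a simple object of $\CC$, and let $Z$ be the simple $R(\alpha)$-module which corresponds to the crystal element of $L$. For each $r$ there is an isomorphism of algebras
\[
\End_\CC(E^rL)\cong\bigoplus_{|\beta|=r}\End_{R(\alpha-\beta)}(\Res_{\alpha-\beta,\beta}Z),
\]
compatible with the maps from $R_r$. In particular, $L$ is full if and only if $Z$ is positive.
\end{proposition}

\begin{proof}
Apply raising operators to $L$ until a simple object $L_0$ killed by all $E_i$ is reached. Let $\Lambda$ be its weight. Then $L$ is a subquotient of some $F_\bi L_0$, and $L_0$ is a subquotient of some $E_\bj L$.

Let $\CA$ consist of the objects $X$ such that, for every monomial $u$, all weights of $uX$ are $\le\Lambda$. Define $\CB\subseteq\CA$ in the same way, with $<\Lambda$ in place of $\le\Lambda$. These are Serre subcategories which are stable under the action. By (U1) we have $L_0\in\CA$. Hence $L$ and $L_0$ lie in $\CA$ but not in $\CB$.

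If $X\in\CB$, then $\Hom(X,uL)=\Hom(u^*X,L)=0$, and likewise $\Hom(uL,X)=0$. So morphisms between objects of the form $uL$ are the same in $\CC$ as in $\CA/\CB$. The same applies to objects of the form $uL_0$.

Let $\CD\subseteq\CA/\CB$ be the full subcategory of objects $X$ such that the weight $\Lambda$ component of every $uX$ is a direct sum of copies of $L_0$. It is closed under direct sums, subquotients and the action. It contains $L_0$ by (U1), and hence it contains $L$. The functor
\[
\Hom(F_\bi L_0,-)=\Hom(L_0,F_\bi^*-)
\]
is exact on $\CD$. If $X\in\CD$ is non-zero, then some $uX$ has a non-zero component of weight $\Lambda$. By (U1) we may take $u$ to be a product of functors $E_i$. Thus $P=\bigoplus_\bi F_\bi L_0$ is a projective generator of $\CD$.

We next compute $\End(P)$. The object $L_0$ trivially satisfies condition (2) of Lemma \ref{lem:EF}. So $\bigoplus_rR_r$ maps onto $\End(P)$. By adjunction and the commutation isomorphisms, $\dim\Hom(F_\bi L_0,F_\bj L_0)$ depends only on $\Lambda,\bi,\bj$. In particular $\End(F_iL_0)$ has dimension $\langle\Lambda,\alpha_i^\vee\rangle$. As the dot is nilpotent, the cyclotomic relations hold. The same dimensions occur in the category of $R^\Lambda$-modules \cite{KK}, so $\dim\End(P)=\dim R^\Lambda$. Hence $\End(P)\cong R^\Lambda$.

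It follows that $\Phi(X)=\bigoplus_s\Hom(L_0,E^sX)$ is an equivalence from $\CD$ to the category of $R^\Lambda$-modules. Here $R_s$ acts through its action on $E^s$. By construction, $\Phi(E^rX)$ is the restriction of $\Phi(X)$, and the action of $R_r$ on $E^rX$ becomes its action on the last $r$ strands. Therefore $\Phi$ respects the raising operators, and $\Phi(L)=Z$. This gives the isomorphism. The last assertion follows from Lemma \ref{lem:EF}.
\end{proof}

\subsection{The centraliser theorem}

Let $\CO_m$ be the Serre subcategory of category $\CO$ generated by the $L(\ba)$ with $\ba\in[1,m]^N$. It carries an action of $\CU$ whose crystal is the crystal of words \cite{CR,BLW}. The functors $F_i$ and $E_i$ are summands of $-\ot V$ and $-\ot V^*$. On central characters, $F_i$ changes one letter $i$ to $i+1$, and $E_i$ does the reverse. If all letters of $\ba$ are at most $m-r$, then $F^rL(\ba)=L(\ba)\ot V^{\ot r}$, and $R_r$ and $H_r$ have the same image in its endomorphism algebra \cite{BK2,R}.

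The Chevalley involution of $\CU$ gives a second action on $\CO_m$, in which $E_i$ and $F_i$ are exchanged. It has the same full objects. For this action the crystal element of $L(\ba)$ is $T(\ba)^c$.

\begin{theorem}\label{thm:central}
Let $\ba$ be a word in $[1,m]$. Put $L=L(\ba)$ and $T=T(\ba)$.
\begin{enumerate}
\item Suppose that the letters of $\ba$ are at most $m-r$, and let $\alpha$ be the weight of $Z_{T^c}$. Then
\[
\End_\fg(L\ot V^{\ot r})\cong\bigoplus_{|\beta|=r}\End_{R(\alpha-\beta)}(\Res_{\alpha-\beta,\beta}Z_{T^c}).
\]
\item Schur-Weyl duality holds for $L$, or equivalently $L$ is Kostant positive, if and only if $T$ is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:transfer} for the second action.

For (2), note that $F^rL$, computed in $\CO_{m'}$ for $m'\ge m$, is a summand of $L\ot V^{\ot r}$ cut out by an idempotent in the image of $H_r$. It is the whole module when $m'\ge m+r$. So duality holds if and only if $L$ satisfies condition (3) of Lemma \ref{lem:EF} in $\CO_{m'}$ for all $m'\ge m$.

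By that lemma, condition (3) may be replaced by condition (2). But condition (2) does not depend on $m'$, since the functors $E_i$ with $i\ge m$ kill all the modules $E_\bj L$. Thus duality holds if and only if $L$ is full in $\CO_m$. Now apply Proposition \ref{prop:transfer} and Lemma \ref{lem:kostant}.
\end{proof}

As a first application we obtain positive examples with any number of columns.

\begin{corollary}\label{cor:skew}
If $Z_T$ is the homogeneous module of a skew Young diagram, then every simple highest weight module with tableau $T$ is Kostant positive.
\end{corollary}

\begin{proof}
The module $Z_T$ has a basis indexed by the standard fillings of the diagram \cite{KR}. Boxes with the same content are totally ordered. So there is at most one order ideal of the diagram with a given weight $\gamma$. Hence $\Res_{\gamma,\beta}Z_T$ is either zero or an outer tensor product $Z'\boxtimes Z''$ of simple modules. In the second case the centraliser of $R(\gamma)$ is $\End_\C(Z'')$, which is the image of $R(\beta)$.
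\end{proof}

\section{Operations on positive tableaux}\label{sect:ops}

\subsection{Symmetry and inheritance}

\begin{theorem}\label{thm:ops}
Let $T$ be a tableau in the alphabet $[1,m]$.
\begin{enumerate}
\item Whether $T$ is positive depends only on the numbers $t_{ij}$ with $i<j$.
\item $T$ is positive if and only if $T^c$ is positive.
\item If $T$ is positive, then so are $\emax iT$ and $\fmax iT$ for all $i$.
\item If $\varphi_i(T)=0$, then $T$ is positive if and only if $\emax iT$ is positive.
\item If $T$ is positive, then so is the word obtained from it by keeping only the letters in an interval, regarded as the new alphabet.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from (Q1). Let $L\in\CO_m$ be a simple module with tableau $T$. Part (2) follows by applying Proposition \ref{prop:transfer} to the two actions on $\CO_m$. For (5), restrict the action to the nodes belonging to the interval. Condition (2) of Lemma \ref{lem:EF} passes to the restricted action, and Proposition \ref{prop:transfer} applies to that action as well.

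We now prove (3). Put $Z=Z_T$, $r=\ve_i(Z)$ and $Z'=\emax iZ$. Let $g$ be an $R(\gamma)$-endomorphism of $\Res_{\gamma,\beta}Z'$, and let $e$ be the identity element of the subalgebra $R(\beta)\ot R(r\alpha_i)$ of $R(\beta+r\alpha_i)$. By (Q2),
\[
e\Res_{\gamma,\beta+r\alpha_i}Z=(\Res_{\gamma,\beta}Z')\boxtimes Z(i^r).
\]
Extend $g\ot1$ by zero to $\Res_{\gamma,\beta+r\alpha_i}Z$. Since $Z$ is positive, this endomorphism is given by an element of $eR(\beta+r\alpha_i)e$.

By the Mackey theorem \cite{KL1}, this algebra is generated as an $R(\beta)\ot R(r\alpha_i)$-bimodule by elements $\tau_0=e,\tau_1,\tau_2,\dots$. Here $\tau_k$ exchanges the last $k$ strands of the first block with the first $k$ strands of the second, and all these strands are labelled $i$. Thus $\tau_k$ factors through words ending in $i^{r+k}$, and so it kills $Z$ when $k>0$. Consequently $g\ot1$ lies in the image of $R(\beta)\ot R(r\alpha_i)$. Applying the normalised trace on $Z(i^r)$, we find that $g$ lies in the image of $R(\beta)$. So $Z'$ is positive.

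The statement for $\fmax i$ follows from this and (2). Finally, if $\varphi_i(T)=0$ then $T=\fmax i\emax iT$, which gives (4).
\end{proof}

\begin{remark}
For standard $T$, part (3) expresses translation to a wall, and part (5) is the persistence of negative consecutive patterns studied in \cite{CM1,CM2}. Parts (1) and (2) change the rank. For instance, (2) relates a standard tableau with $N$ boxes and $\ell$ columns to a tableau for $\gl_{(\ell-1)N}$, which has singular content when $\ell>2$.
\end{remark}

\subsection{Chains of columns}

The \emph{difference word} of an ordered pair $(C,C')$ of columns is defined as follows. Run through the symmetric difference in increasing order, writing $\lp$ for an element of $C\setminus C'$ and $\rp$ for an element of $C'\setminus C$.

\begin{lemma}\label{lem:diff}
The pairs $(C,C')$ and $(\sigma_jC,\sigma_jC')$ have the same difference word, unless one column has type $+$ and the other type $-$ at $j$. In that case the two adjacent symbols at the letters $j,j+1$ are deleted.
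\end{lemma}

\begin{proof}
If neither column has type $-$, nothing changes. If both do, there is no symbol at $j$ or $j+1$ before or after applying $\sigma_j$. If one has type $-$ and the other is neutral, a single symbol moves from one of these letters to the other. The remaining case is clear.
\end{proof}

\begin{definition}
A sequence of columns $C_1,\dots,C_\ell$ is a \emph{chain} if, for all $a<b$, every element of $C_a\setminus C_b$ is smaller than every element of $C_b\setminus C_a$. A tableau is \emph{separated} if it equals $T(C_1\cdots C_\ell)$ for some chain.
\end{definition}

The chain condition says that in the difference word of $(C_a,C_b)$, no $\rp$ precedes a $\lp$. Positivity in the next proposition is essentially the theorem of Gabber and Joseph on induced modules \cite{GJ}; see also \cite{K}. We include the short proof which our method provides.

\begin{proposition}\label{prop:chain}
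Let $C_1,\dots,C_\ell$ be a chain, and put $\ba=C_1\cdots C_\ell$.
\begin{enumerate}
\item For each $j$, the number $\ve_j(\ba)$ counts the columns of type $-$ at $j$. We have $\emax j\ba=(\sigma_jC_1)\cdots(\sigma_jC_\ell)$, and these columns form a chain.
\item $Z_\ba\cong Z_{C_1}\circ\dots\circ Z_{C_\ell}$, and the columns of $T(\ba)$ have heights $|C_1|,\dots,|C_\ell|$ in some order.
\item $\ba$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
In a chain, no column of type $-$ at $j$ precedes a column of type $+$ at $j$. So no columns are matched. Together with Lemma \ref{lem:diff}, this proves (1).

For (2), the product is simple by (Q3). By (1) and (Q2), the two modules have the same $\ve_j$, and $\emax j$ acts on both by applying $\sigma_j$ to each column. By induction on the sum of the letters, we may therefore suppose that every column is an initial interval. Then both modules are trivial, and the shape is as stated.

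For (3), use induction on $\ell$ and then on the sum of the letters of $C_1$. If $C_1$ is an initial interval, then $Z_{C_1}$ is trivial, and by (2) we may omit it. Otherwise $C_1$ has type $-$ at some $j$. Then no column has type $+$ at $j$, so $\varphi_j(\ba)=0$. By Theorem \ref{thm:ops}(4) we may replace $\ba$ by $\emax j\ba$.
\end{proof}

\subsection{An obstruction}

\begin{lemma}\label{lem:obstruct}
A simple module of the form $Z=Z(h,h+1)\circ Z(h,h-1)\circ Z_0$ is not positive.
\end{lemma}

\begin{proof}
Let $\alpha_h+\beta$ be the weight of $Z$, and put $X=\Res_{\alpha_h,\beta}Z$. We have $R(\alpha_h)=\C[x]$, where $x$ acts nilpotently. By the Jordan decomposition, the subspaces of $\ker x$ which are stable under $\End_{\C[x]}(X)$ are the spaces $\ker x\cap x^kX$. These are totally ordered by inclusion. So if $Z$ is positive, any two $R(\beta)$-submodules of $\ker x$ are nested.

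Consider the $R(\beta)$-submodule of $X$ generated by $Z(h,h+1)\boxtimes(Z(h,h-1)\circ Z_0)$. It is the bottom layer of the Mackey filtration. It is killed by $x$, and is isomorphic to
\[
X_+=Z(h+1)\circ Z(h,h-1)\circ Z_0.
\]
By (Q2) we may exchange the first two factors of $Z$. This gives a second submodule of $\ker x$, isomorphic to
\[
X_-=Z(h-1)\circ Z(h,h+1)\circ Z_0.
\]
By additivity,
\[
\ve^*_{h+1}(X_+)=\ve^*_{h+1}(X_-)+1,\qquad \ve^*_{h-1}(X_-)=\ve^*_{h-1}(X_+)+1.
\]
Hence neither submodule contains the other.
\end{proof}

\begin{proposition}\label{prop:products}
Suppose that $Z_{C_1}\circ\dots\circ Z_{C_\ell}$ is simple and positive. Then any two of the columns which have equal height form a chain, in one of the two orders.
\end{proposition}

\begin{proof}
Suppose that two columns $C,C'$ of height $h$ violate the conclusion. They are weakly separated by (Q3). So, after exchanging them if necessary, their difference word is
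\begin{equation}\label{eq:nested}
\lp^{\,p}\ \rp^{\,p+q}\ \lp^{\,q},\qquad p,q\ge1.
\end{equation}
Among all such examples, choose one in which the sum of the letters of $C$ and $C'$ is least.

Suppose that $C$ or $C'$ has type $-$ at $j$. By (Q2) and Theorem \ref{thm:ops}(3), applying $\sigma_j$ to every column gives another simple positive product. By minimality, the new difference word is not of the form \eqref{eq:nested}. By Lemma \ref{lem:diff}, the other column must then have type $+$ at $j$.

It follows that $j+1\in C\cap C'$ implies $j\in C\cap C'$, and that $j+1\in C\cup C'$ implies $j\in C\cup C'$. So $C\cap C'$ and $C\cup C'$ are initial intervals, and the symbols of \eqref{eq:nested} sit at consecutive letters. At the junction $\lp\,\rp$ the column $C'$ has type $-$. Deleting these two symbols preserves the form \eqref{eq:nested} unless $p=1$. Hence $p=1$, and the junction $\rp\,\lp$ gives $q=1$ in the same way. Therefore
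\[
C=[1,h-1]\cup\{h+2\},\qquad C'=[1,h-2]\cup\{h,h+1\}.
\]
Now $Z_C=Z(h,h+1)$ and $Z_{C'}=Z(h,h-1)$, which contradicts Lemma \ref{lem:obstruct}.
\end{proof}

\section{The classification}\label{sect:main}

\subsection{Rectangular and two-row tableaux}

\begin{theorem}\label{thm:main}
Let $L$ be a simple $\gl_N$-module with integral highest weight, whose tableau $T$ is rectangular or has at most two rows. The following are equivalent.
\begin{enumerate}
\item Schur-Weyl duality holds for $L$.
\item $L$ is Kostant positive.
\item $T$ is separated.
\end{enumerate}
For rectangular $T$, condition (3) means that the columns of $T$, read from left to right, form a chain.
\end{theorem}

\begin{proof}
A chain of columns of equal height is entrywise weakly increasing, so it is itself a tableau. With Proposition \ref{prop:chain}(2), this gives the last assertion. By Theorem \ref{thm:central} and Proposition \ref{prop:chain}(3), it remains to show that a positive $T$ is separated.

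\smallskip\noindent\emph{Two rows.} We may assume that $m\ge3$. Suppose that $T$ has $a$ columns of height $1$ and $b$ columns of height $2$, and let $\Lambda$ be its shape. Represent the column $\{i,j\}$ by the chord $(i,j)$ of an $(m+1)$-gon, and the column $\{i\}$ by the chord $(i,m+1)$. Two columns are weakly separated exactly when their chords do not cross.

By (Q1) and (Q3), each non-crossing collection of $a$ columns of height $1$ and $b$ of height $2$ gives a simple $R^\Lambda$-module. By (Q4), the classes of these modules are the corresponding monomials in the minors. The classical non-crossing basis of the homogeneous coordinate ring of $\mathrm{Gr}(2,m+1)$ shows that these monomials are linearly independent, and that there are $|B(\Lambda)|$ of them. So they account for all simple $R^\Lambda$-modules. In particular,
\[
Z_T\cong Z_{C_1}\circ\dots\circ Z_{C_{a+b}}
\]
for some non-crossing collection.

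By Proposition \ref{prop:products}, any two of these columns of height $2$ form a chain in some order. For a pair which includes a column of height $1$, this already follows from the non-crossing condition. Arrange the columns so that $\min C+\max C$ is weakly increasing. If one member of a pair contains the other, either order is a chain. In every other pair, the member which comes first in the chain has the smaller value of $\min C+\max C$. So the whole sequence is a chain. By Proposition \ref{prop:chain}(2) and (Q1), $T$ is separated.

\smallskip\noindent\emph{Rectangles.} Fix $m$ and a rectangle of height $h$. Suppose that there is a positive tableau $T$ of this shape whose columns do not form a chain. Choose $T$ with the least sum of letters, and put
\[
D=\{j\mid\ve_j(T)>0\},\qquad T_j=\emax jT.
\]
For $j\in D$, the tableau $T_j$ is positive by Theorem \ref{thm:ops}(3), so its columns form a chain. Columns of $T$ which were matched at $j$ would remain matched in $T_j$. Hence there are none, and $T_j$ is obtained by applying $\sigma_j$ to every column of $T$.

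Choose columns $C,C'$ of $T$, with $C$ to the left of $C'$, which violate the chain condition. Since $C\le C'$ entrywise, their difference word $w$ is a balanced bracket word. Call an occurrence of $\lp\,\rp$ a peak. The word $w$ has at least two peaks, whereas the difference word in $T_j$ has at most one. By Lemma \ref{lem:diff}, for each $j\in D$ the letters $j,j+1$ carry a peak of $w$, and passing to $T_j$ deletes it. Such a deletion lowers the number of peaks by at most one. Therefore $|D|\le2$.

\smallskip\noindent\emph{Case 1: $D\subseteq\{i\}$ for some $i$.} The letters $\le i$ form a highest weight tableau for $\gl_i$. So they occupy an initial interval $[1,p]$ in each column, where $p$ weakly decreases from left to right. The letters $>i$ form a highest weight tableau for $\gl_{m-i}$, whose skew shape is a Young diagram rotated through a half turn. The crystal of such a shape is connected, and its highest weight element has the entries $i+1,i+2,\dots$ in each column. Thus the columns of $T$ are the sets
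\[
[1,p]\cup[i+1,i+h-p].
\]
These form a chain, which is a contradiction.

\smallskip\noindent\emph{Case 2: $D=\{i,i'\}$ with $i<i'$.} Both $(i,i+1)$ and $(i',i'+1)$ carry peaks of $w$. So $i'\ge i+2$, and $C$ contains $i$ and $i'$ but neither $i+1$ nor $i'+1$. Hence $C$ has type $-$ at some $k\in[i+1,i'-1]$.

Suppose that $|k-j|>1$ for some $j\in D$. Then $\sigma_jC$ still has type $-$ at $k$, and Proposition \ref{prop:chain}(1) gives
\[
\ve_k(T)=\ve_k(T_j)>0.
\]
This is impossible, as $k\notin D$. Therefore $k=i+1=i'-1$.

Now keep only the letters $i,i+1,i+2,i+3$, and rename them $1,2,3,4$. Let $Z$ be the resulting simple module of type $A_3$. It is positive by Theorem \ref{thm:ops}(5), and $\ve_2(Z)=\ve_{i+1}(T)=0$. So the factors of $Z$ in (Q4) are among the seven modules in the first row of the following table. The other rows give their images under $\emax1$ and $\emax3$, with $\emptyset$ denoting the trivial module.
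\[
\begin{array}{c|ccccccc}
 &1&3&21&23&123&321&\{213,231\}\\\hline
\emax1&\emptyset&3&2&23&123&32&23\\
\emax3&1&\emptyset&21&2&12&321&21
\end{array}
\]

Intersecting the columns of a chain with an interval gives a chain. So by Proposition \ref{prop:chain}(2), the modules $\emax1Z$ and $\emax3Z$ are the products of the modules attached to the restricted columns of $T_i$ and $T_{i'}$ respectively. In both cases $C$ contributes the column $\{1,3\}$, whose module is $Z(2)$. Thus $Z(2)$ is a factor of both $\emax1Z$ and $\emax3Z$.

By (Q2), the table and uniqueness of factorisation, both $Z(2,1)$ and $Z(2,3)$ are factors of $Z$. This contradicts Lemma \ref{lem:obstruct} and completes the proof.
\end{proof}

\subsection{The principal block}

The primitive ideals of $\U(\gl_N)$ with trivial central character correspond to the standard tableaux with $N$ boxes. Call such an ideal Kostant positive if the simple highest weight modules with that annihilator are Kostant positive. By Theorem \ref{thm:central}, this does not depend on the choice of module.

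\begin{corollary}
Consider the primitive ideals with trivial central character.
\begin{enumerate}
\item For each rectangular shape, exactly one of them is Kostant positive. Its tableau is filled with $1,\dots,N$ column by column.
\item Of the $\binom{N}{\lfloor N/2\rfloor}$ ideals whose tableau has at most two rows, exactly $F_{N+1}$ are Kostant positive. Here $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers.
\end{enumerate}
\end{corollary}

\begin{proof}
A chain of disjoint columns covering $[1,N]$ is a sequence of consecutive intervals, so it is the same thing as a composition of $N$. In the resulting tableau, $i+1$ lies in a lower row than $i$ exactly when the two letters belong to the same interval. So distinct compositions give distinct tableaux. By Proposition \ref{prop:chain}(2), the parts of the composition are the column heights. There is one composition with all parts equal to a given divisor of $N$, and there are $F_{N+1}$ with all parts at most $2$.
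\end{proof}

The smallest negative case of Theorem \ref{thm:main} is the tableau with columns $\{1,3\}$ and $\{2,4\}$. Its module is $Z(2,1)\circ Z(2,3)$, and it corresponds to the example $L(s_1s_3)$ of \cite{MS}. The proof shows that every non-separated rectangular or two-row tableau owes its negative answer to a product containing these two factors, up to a shift of the labels.

\begin{remark}\label{rem:limits}
By Theorem \ref{thm:ops}, parts (1) and (2), the classification also decides all tableaux in which every column has height at least $m-2$. It likewise decides every tableau having the same numbers $t_{ij}$, $i<j$, as one already covered.

The criterion of Theorem \ref{thm:main} does not extend to all shapes. The tableau with columns $\{1,2,4\}$ and $\{3\}$ is not separated. Its module is the homogeneous module with words $132$ and $312$, so it is positive by Corollary \ref{cor:skew}. Further examples occur in \cite{MMM}. Theorems \ref{thm:central} and \ref{thm:ops} and Proposition \ref{prop:products} hold for all shapes, but we do not have a combinatorial description of all positive tableaux.
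\end{remark}

\end{document}
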